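\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\title[Exponent and coprime automorphisms]
{Simpler proofs of two exponent bounds for finite groups with a coprime automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Let $\phi$ be a coprime automorphism of order $n$ of a finite group $G$, with fixed-point subgroup $G_\phi$, and put $G_{-\phi}=\{g^{-1}g^\phi;\ g\in G\}$. We give simpler proofs of two theorems of Rodrigues and Shumyatsky.

\noindent 1. The exponent of $G$ is bounded in terms of $e$ and $n$, provided that all elements of $G_\phi\cup G_{-\phi}$ lie in $\phi$-invariant subgroups of exponent dividing $e$.

\noindent 2. The exponent of $[G,\phi]$ is bounded in terms of $c,d,e,n$, provided that $G_\phi$ is nilpotent of class $c$, the elements of $G_{-\phi}$ have orders dividing $e$, and each pair of them lies in a $\phi$-invariant soluble subgroup of derived length $d$.

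\noindent The only deep result used is Zelmanov's nilpotency criterion for Lie algebras. In particular, the second proof does not depend on the classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $\phi$ be an automorphism of a finite group $G$. Its fixed points form a subgroup $G_\phi$. The elements $g^{-1}g^\phi$, where $g\in G$, form a set $G_{-\phi}$, which generates the subgroup $[G,\phi]$. We call $\phi$ coprime if its order is prime to $|G|$. A quantity is $(a,b,\dots)$-bounded if it has an upper bound depending on $a,b,\dots$ alone.

For a coprime automorphism of order two, Shumyatsky \cite{sh} bounded the exponent of $G$ in terms of the orders of the elements of $G_\phi\cup G_{-\phi}$. Rodrigues and Shumyatsky \cite{rs0} used this to bound the exponent of $[G,\phi]$ under suitable hypotheses when $G_\phi$ is nilpotent. In \cite{rs} they extended both results to automorphisms of any order, as follows.

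\begin{theorem}\label{A}
Let $\phi$ be a coprime automorphism of order $n$ of a finite group $G$. If all elements of $G_\phi\cup G_{-\phi}$ lie in $\phi$-invariant subgroups of exponent dividing $e$, then $G$ has $(e,n)$-bounded exponent.
\end{theorem}

\begin{theorem}\label{B}
Let $\phi$ be a coprime automorphism of order $n$ of a finite group $G$. Assume that $G_\phi$ is nilpotent of class $c$, that the elements of $G_{-\phi}$ have orders dividing $e$, and that each pair of them lies in a $\phi$-invariant soluble subgroup of derived length $d$. Then $[G,\phi]$ has $(c,d,e,n)$-bounded exponent.
\end{theorem}

The proof of Theorem \ref{A} in \cite{rs} follows the method of \cite{ks99}, which is still in use (see for example \cite{ks26}). Besides Zelmanov's criterion for a Lie algebra to be nilpotent, it quotes the solution of the restricted Burnside problem, the theorems of Wilson--Zelmanov and Bahturin--Zaicev--Linchenko on identities, lemmas of Lazard, Khukhro--Shumyatsky and Riley, and the theory of powerful $p$-groups. The proof of Theorem \ref{B} adds the Wang--Chen solubility theorem, which rests on the classification of finite simple groups, Thompson's bound for the Fitting height, and results of Mann and Hartley.

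We do not remove Zelmanov's criterion, and we keep the plan of applying it to eigenvectors of $\phi$. Everything else we quote is textbook material. Two changes make this possible.

First, for a $p$-group $G$ we work in the graded algebra associated with the powers of the augmentation ideal of the group algebra. The hypotheses of Zelmanov's criterion can be checked there directly. The dimension of this algebra is $|G|$, so no theory is needed to get back from the Lie algebra to the group. The restricted Burnside problem for $p$-groups becomes the first case of an induction on $n$.

Second, we find generators for the fixed points of $\phi$ in $[G,\phi]$ when $G$ is an arbitrary finite group (Lemma \ref{gen}). In \cite[Lemma 5.4]{rs} this is done for nilpotent groups, using a factorization that fails in general. With the general lemma, Theorem \ref{B} follows from Theorem \ref{A} without a reduction to soluble groups or an induction on the Fitting height.

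Several ingredients are known, and we prove them only in the simple forms needed here. The graded algebra goes back to Jennings and Quillen \cite{qu}. Peng and Yang \cite[\S2.3]{py} recently used it, with similar nilpotency and spanning arguments, for another problem. The linearization of the law $x^e=1$ is Higman's \cite{hi}. Lemma \ref{pi} is a special form of the theorem of Bahturin and Zaicev \cite{bz}, and its proof combines their pigeonhole argument with Razmyslov's count of indecomposable words (see \cite{ra} and \cite[\S4]{pe}).

Section 2 fixes notation and recalls some elementary facts. Section 3 contains the Lie-theoretic part of the argument. Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5, respectively.

\section{Preliminaries}

For $x_1,\dots,x_r\in G$, let $K(x_1,\dots,x_r)$ be the subgroup generated by the $\langle\phi\rangle$-orbits of these elements. It is $\phi$-invariant, and it is generated by $rn$ elements if $\phi^n=1$. The hypothesis of Theorem \ref{A} can now be written as
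\begin{equation}\tag{$*_e$}
G_\phi\text{ and all }K(x),\ x\in G_{-\phi},\text{ have exponent dividing }e.
\end{equation}
This condition passes to $\phi$-invariant subgroups.

We need two standard properties of coprime action \cite[Theorems 3.27 and 3.23]{is}.

\begin{lemma}\label{cop}
Let $\phi$ be a coprime automorphism of a finite group $G$.
\begin{enumerate}
\item Every $\phi$-invariant coset of a $\phi$-invariant subgroup meets $G_\phi$.
\item For every prime $p$, some Sylow $p$-subgroup of $G$ is $\phi$-invariant.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{fac}
Let $\phi$ be a coprime automorphism of a finite group $G$, let $g\in G$, and put $x=g^{-1}g^\phi$. Then $g=ht$ with $h\in G_\phi$ and $t\in K(x)$. In particular, $x=t^{-1}t^\phi\in K(x)_{-\phi}$.
\end{lemma}

\begin{proof}
Since $g^\phi=gx$, the coset $gK(x)$ is $\phi$-invariant. Apply Lemma \ref{cop}(1).
\end{proof}

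Finally, if $Y$ is a finite $p$-group and $k$ is a field of characteristic $p$, then the augmentation ideal $I$ of $kY$ is nilpotent. As $\dim I=|Y|-1$, it follows that $I^{|Y|}=0$.

\section{Lie-theoretic tools}

By commutators in $a_1,\dots,a_m$ we mean these elements and all their iterated Lie products. Zelmanov's criterion \cite[Theorem 1.1]{ze} is the following.

\begin{theorem}\label{zel}
A Lie algebra over a field is nilpotent if it satisfies a nontrivial polynomial identity and has a finite generating set in which all commutators are ad-nilpotent.
\end{theorem}

In this section $k$ is a field containing a primitive $n$th root of unity, and $A$ is an associative $k$-algebra with $1$, having an automorphism $\phi$ with $\phi^n=1$. We put $[a,b]=ab-ba$ and let $L$ be a $\phi$-invariant Lie subalgebra of $A$. Thus $L$ is a sum of eigenspaces of $\phi$. Write
$$E(b_1,\dots,b_e)=\sum_{\sigma\in S_e}b_{\sigma(1)}\cdots b_{\sigma(e)}.$$

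\begin{lemma}\label{pi}
If $E(b_1,\dots,b_e)=0$ for all $b_1,\dots,b_e\in L_\phi$, then $L$ satisfies a nontrivial identity $f\equiv0$ depending only on $e$, $n$ and $k$.
\end{lemma}

\begin{proof}
Consider words without repeated letters in the alphabet $x_1<x_2<\cdots$. A nonempty word is \emph{regular} if it begins with its largest letter. An \emph{$r$-chain} in a word is a block of consecutive letters of the form $u_1\cdots u_r$, where the $u_j$ are regular and their first letters decrease. Let $t_r(N)$ be the number of arrangements of $N$ given letters that have no $r$-chain.

We first show that $T_r(z)=\sum_{N\geq0}t_r(N)z^N/N!$ converges for all $z$. Clearly $T_1=1$. Take a word with no $(r+1)$-chain, and cut it in front of each letter that exceeds all earlier letters. The pieces are regular, and the set of pieces determines the word. If $xv$ is a piece with first letter $x$, then $v$ has no $r$-chain, for $v=v'u_1\cdots u_rv''$ would give the $(r+1)$-chain $(xv')u_1\cdots u_r$. So there are at most $t_r(j-1)$ possible pieces on $j$ given letters. By the exponential formula, $T_{r+1}(z)$ is dominated coefficientwise by $\exp\int_0^zT_r(y)\,dy$, and convergence follows by induction. Hence, with $r=en$, we can fix $N$ such that
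$$n^Nt_r(N)<(N-1)!.$$

Let $V$ be the subspace of the free associative $k$-algebra spanned by the $N!$ arrangements of $x_1,\dots,x_N$. Let $\chi$ assign an $n$th root of unity to each of these letters, and extend $\chi$ multiplicatively to words. Write $[v]$ for the left-normed commutator of the letters of a word $v$. For each arrangement $w=w'v_1\cdots v_ew''$ in which $v_1\cdots v_e$ is an $e$-chain with all $\chi(v_j)=1$, form the element
\begin{equation}\label{rel}
w'\,E([v_1],\dots,[v_e])\,w''.
\end{equation}
Let $V_\chi$ be the span of these elements. If every $x_i$ is replaced by an element of the $\chi(x_i)$-eigenspace of $L$, then the $[v_j]$ take values in $L_\phi$, and so all elements of $V_\chi$ vanish.

The only word in $[v_j]$ that begins with the largest letter of $v_j$ is $v_j$ itself, and its coefficient is $1$. Since the first letters of the $v_j$ decrease, \eqref{rel} equals $w$ plus a combination of lexicographically smaller words. Moreover, every arrangement with an $r$-chain $u_1\cdots u_r$ occurs as such a $w$. Indeed, some $e+1$ of the $en+1$ values $\chi(u_1\cdots u_j)$, $0\leq j\leq r$, are equal, and cutting at these places gives the required $e$-chain. Thus $V/V_\chi$ is spanned by the words with no $r$-chain.

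There are $n^N$ choices of $\chi$, so $\bigcap_\chi V_\chi$ has codimension at most $n^Nt_r(N)$ in $V$. The Lie polynomials in $V$ form a subspace of dimension $(N-1)!$. Therefore some nonzero Lie polynomial $f$ lies in every $V_\chi$. It vanishes whenever its arguments are eigenvectors in $L$ and, being multilinear, it vanishes on $L$.
\end{proof}

\begin{proposition}\label{dim}
Assume the hypothesis of Lemma \ref{pi}. Suppose that $A$ is generated, as an algebra with $1$, by $a_1,\dots,a_m\in L$, and that $b^q=0$ for every commutator $b$ in these elements. Then $\dim A$ is $(e,m,n,q,k)$-bounded.
\end{proposition}

\begin{proof}
Left and right multiplication by $b$ commute, so $b^q=0$ implies $(\operatorname{ad}b)^{2q}=0$. Let $U$ be the Lie $k$-algebra on $m$ generators defined by the identity $f\equiv0$ of Lemma \ref{pi} and the relations $(\operatorname{ad}\rho)^{2q}=0$ for all commutators $\rho$ in the generators. It depends only on $e,m,n,q,k$. By Theorem \ref{zel} it is nilpotent, and hence finite-dimensional.

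The Lie algebra generated by the $a_i$ is an image of $U$, so it has a basis $b_1,\dots,b_s$ of commutators with $s\leq\dim U$. By the spanning part of the Poincar\'e--Birkhoff--Witt theorem, the products $b_1^{j_1}\cdots b_s^{j_s}$ span $A$. Such a product is zero unless every $j_i<q$, whence $\dim A\leq q^s$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We bound the order of a $p$-group with a given number of generators, and then deduce the bound for the exponent.

\begin{proposition}\label{ord}
Let $p$ be a prime not dividing $n$, and let $e$ be a power of $p$. Let $G$ be an $m$-generator finite $p$-group with an automorphism $\phi$ such that $\phi^n=1$ and $(*_e)$ holds. Then $|G|$ is $(e,m,n,p)$-bounded.
\end{proposition}

\begin{proof}
We use induction on $n$, treating all $m$ at once. Let $k=\mathbb F_p(\omega)$, where $\omega$ is a primitive $n$th root of unity, and let $J$ be the augmentation ideal of $kG$. The automorphism $\phi$ acts $k$-linearly on the graded algebra
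$$A=\bigoplus_{i\geq0}A_i,\qquad A_i=J^i/J^{i+1}.$$
This algebra is generated by $A_1$, and $\dim A=|G|$ because $J$ is nilpotent.

For $i\geq1$ let $D_i$ be the $\phi$-invariant subgroup $\{g\in G;\ g-1\in J^i\}$. For $g\in D_i$ let $\bar g$ be the image of $g-1$ in $A_i$, and put $M_i=\{\bar g;\ g\in D_i\}$. The identities
\begin{align*}
gh-1&=(g-1)+(h-1)+(g-1)(h-1),\\
g^{-1}h^{-1}gh-1&=g^{-1}h^{-1}[g-1,h-1]
\end{align*}
show that $g\mapsto\bar g$ identifies $D_i/D_{i+1}$ with the additive group $M_i$, and that $[M_i,M_j]\subseteq M_{i+j}$. Let $L_i$ be the $k$-span of $M_i$. Then $L=\bigoplus_{i\geq1}L_i$ is a $\phi$-invariant Lie subalgebra of $A$, and $L_1=A_1$ has dimension at most $m$.

If $a\in L_i$ is fixed by some $\psi\in\langle\phi\rangle$, then
\begin{equation}\label{fix}
a=\sum_{t=0}^{n-1}\omega^t\,\bar h_t\quad\text{for some }h_t\in D_i\cap G_\psi.
\end{equation}
To see this, write $a=\sum_t\omega^tv_t$ with $v_t\in M_i$, replace each $v_t$ by its average over $\langle\psi\rangle$, and apply Lemma \ref{cop}(1) to the corresponding cosets of $D_{i+1}$.

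\medskip
\emph{Step 1. The polynomial $E$ vanishes on $L_\phi$.}

Take $h_j\in D_{i_j}\cap G_\phi$ for $j=1,\dots,e$, and put $z_j=h_j-1$. For $S\subseteq\{1,\dots,e\}$ let $h_S=\prod_{j\in S}(1+z_j)$, with the factors in increasing order. Since $h_S\in G_\phi$ and $e$ is a power of $p$, we have $(h_S-1)^e=h_S^e-1=0$. Expand the left side of
$$\sum_S(-1)^{e-|S|}(h_S-1)^e=0$$
in the $z_j$. Every monomial that omits some $z_j$ cancels. There remain $E(z_1,\dots,z_e)$ and longer monomials involving all the $z_j$, and the latter lie in $J^{i_1+\dots+i_e+1}$. Hence $E(\bar h_1,\dots,\bar h_e)=0$. The claim follows from \eqref{fix} and the multilinearity of $E$.

\medskip
\emph{Step 2. There is an $(e,n,p)$-bounded $q$ such that $a^q=0$ for every eigenvector $a$ of $\phi$ in any $L_i$.}

It suffices to find a subgroup $Y$ of $(e,n,p)$-bounded order such that $a$ is a linear combination of elements $\bar y$ with $y\in D_i\cap Y$. For then $a$ has a representative in the augmentation ideal of $kY$, and so $a^{|Y|}=0$. Let $a^\phi=\lambda a$.

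If $n=1$, then $k=\mathbb F_p$, so $a=\bar g$ for some $g\in D_i$. We take $Y=\langle g\rangle$, whose order divides $e$.

If $\lambda$ has order $r<n$, we apply \eqref{fix} with $\psi=\phi^r$ and take $Y=K(h_0,\dots,h_{n-1})$. This subgroup has $n^2$ generators, satisfies $(*_e)$ and is centralized by $\phi^r$. Its order is bounded by induction.

Suppose that $\lambda$ has order $n>1$. The map
$$\pi(v)=\frac1n\sum_{t=0}^{n-1}\lambda^{-t}v^{\phi^t}$$
projects $L_i$ onto its $\lambda$-eigenspace and satisfies $\pi(v^\phi)=\lambda\pi(v)$. So the additive group $\pi(M_i)$ is closed under multiplication by $\lambda$. Since $k=\mathbb F_p[\lambda]$, it is a $k$-subspace, and therefore it is the whole eigenspace. Choose $g\in D_i$ with $\pi(\bar g)=(\lambda-1)^{-1}a$, and put $x=g^{-1}g^\phi\in D_i$. Then
$$\pi(\bar x)=\pi(\bar g^{\,\phi})-\pi(\bar g)=a,$$
so we can take $Y=K(x)$. This subgroup has $n$ generators and exponent dividing $e$. Its order is bounded by the case $n=1$, applied to $Y$ with the identity automorphism.

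\medskip
Now choose a basis of $A_1$ consisting of eigenvectors of $\phi$. Every nonzero commutator in these elements is an eigenvector in some $L_i$. By Steps 1 and 2, Proposition \ref{dim} applies and bounds $\dim A=|G|$.
\end{proof}

The split according to the order of $\lambda$ in Step 2 is not made in \cite{rs}. It is needed because, when $\mathbb F_p[\lambda]\neq k$, an eigenvector need not lie in the $k$-span of a cyclic $\mathbb F_p\langle\phi\rangle$-submodule of $M_i$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $p$ divide $|G|$, and let $P$ be a $\phi$-invariant Sylow $p$-subgroup. Either $P_\phi$ or $P_{-\phi}$ contains a nontrivial element, so $p$ divides $e$. For $g\in P$, the $n$-generator group $K(g)$ satisfies $(*_{e_p})$, where $e_p$ is the $p$-part of $e$. By Proposition \ref{ord}, the order of $g$ is $(e,n)$-bounded. The exponent of $G$ is the product of the exponents of such subgroups $P$, one for each prime, and the theorem follows.
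\end{proof}

\section{Proof of Theorem \ref{B}}

To apply Theorem \ref{A} to $[G,\phi]$ we must control the fixed points in this subgroup. The next lemma does so with no assumption on the structure of $G$.

\begin{lemma}\label{gen}
Let $\phi$ be a coprime automorphism of a finite group $G$. Then $[G,\phi]_\phi$ is generated by the subgroups $K(x,y)_\phi$, where $x,y\in G_{-\phi}$.
\end{lemma}

\begin{proof}
Let $H\leq[G,\phi]_\phi$ be the subgroup they generate, and put
$$\Sigma=\bigcup_{x\in G_{-\phi}}HK(x).$$
Take $x,y\in G_{-\phi}$ and $g\in K(x,y)$, and let $z=g^{-1}g^\phi$. By Lemma \ref{fac}, $g=ht$ with $h\in G_\phi$ and $t\in K(z)\leq K(x,y)$. Then $h=gt^{-1}\in K(x,y)_\phi\leq H$, so $g\in\Sigma$. It follows that $HK(x)y\subseteq HK(x,y)\subseteq\Sigma$.

Thus $\Sigma$ contains $1$ and is closed under right multiplication by elements of $G_{-\phi}$. As $G$ is finite, $\Sigma$ contains $[G,\phi]$. So any $g\in[G,\phi]_\phi$ can be written as $ht$ with $h\in H$ and $t\in K(x)$ for some $x\in G_{-\phi}$. Here $t=h^{-1}g$ is fixed by $\phi$, whence $t\in K(x,x)_\phi\leq H$ and $g\in H$.
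\end{proof}

The following is a variant of \cite[Lemma 5.3]{rs}. Bounding the number of generators allows us to use Schur's theorem in place of Mann's.

\begin{lemma}\label{sol}
Let $K$ be a finite soluble group of derived length at most $d$ with an automorphism $\phi$. If $K$ is generated by $r$ elements of $K_{-\phi}$, and $x^e=1$ for all $x\in K_{-\phi}$, then $|K|$ is $(d,e,r)$-bounded.
\end{lemma}

\begin{proof}
We may assume that $d\geq1$. Let $M=K^{(d-1)}$, an abelian normal subgroup. By induction on $d$, its index is bounded. Hence $M$ has a bounded number of generators, and $M^e$ has bounded index in $K$.

For $u\in M$ we have $(u^e)^{-1}(u^e)^\phi=(u^{-1}u^\phi)^e=1$, so the normal subgroup $M^e$ lies in $K_\phi$. For $v\in M^e$ and $g\in K$ this gives $gvg^{-1}=g^\phi v(g^\phi)^{-1}$, that is, $g^{-1}g^\phi$ commutes with $v$. Thus $M^e\leq Z(K)$. Schur's theorem bounds $|K'|$ in terms of $|K:Z(K)|$, and $|K:K'|\leq e^r$.
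\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $x,y\in G_{-\phi}$ and $K=K(x,y)$. By Lemma \ref{fac}, the $2n$ generators $x^{\phi^t},y^{\phi^t}$ of $K$ belong to $K_{-\phi}$. Lemma \ref{sol} therefore gives a $(d,e,n)$-bounded number $e_1$ divisible by the orders of all the subgroups $K(x,y)$.

By Lemma \ref{gen}, the group $[G,\phi]_\phi$ is generated by elements of order dividing $e_1$, so its lower central factors have exponent dividing $e_1$. Its class is at most $c$, and so its exponent divides $e_1^c$. Hence $[G,\phi]$ satisfies $(*_{e_2})$ with $e_2=e_1^{c+1}$, and Theorem \ref{A} completes the proof.
\end{proof}

\end{document}
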